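# Finite-sample valid regression coefficient testing with sparse and nonparametric nuisance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a regression coefficient can be tested with finite-sample size control, for every fixed design and every exchangeable noise, when the nuisance cannot be projected out. This happens when the number of covariates $p$ exceeds the sample size $n$, and when the covariates enter nonlinearly. We construct a permutation test that is valid for an arbitrary class of nuisance functions. If the class has effective dimension $d$, the test detects coefficients of order $n^{-1/2}+d/n$ with no moment condition on the noise. When $d=o(\sqrt n)$, it has the power of an oracle that knows the nuisance. For $s$-sparse linear models with $p\ge n$, $d$ is at most of order $s\log p$ for every design, and neither the rate nor the threshold can be improved in general. We then determine the exact price of validity. For Gaussian designs with $\log s=o(\log p)$, the best valid test has the power of the oracle with the signal reduced by $(s+s^*)\log p/\sqrt n$ standard errors, where $s^*$ is the true sparsity. One polynomial-time test attains this power for all $s^*$.

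## 1. Introduction

Suppose that we observe a covariate of interest $Z\in\mathbb R^n$ and a response

$$Y=f+bZ+\varepsilon,\qquad f\in\mathcal F, \tag{1}$$

where $n\ge3$. The known set $\mathcal F\subseteq\mathbb R^n$ describes how the remaining covariates may affect $Y$. The leading example is the sparse linear model

$$\mathcal F_s=\{X\beta+c\mathbf 1:\ \|\beta\|_0\le s,\ c\in\mathbb R\},$$

in which $X\in\mathbb R^{n\times p}$ may have many more columns than rows. We test $H_0:b=0$ against $b>0$. Two-sided tests follow by also testing $-Z$ and doubling the smaller p-value. Confidence sets follow by applying the test to $Y-b_0Z$.

**Assumption 1** (Exchangeable noise). The law of $\varepsilon$ is invariant under permutations of its coordinates.

We call a p-value $\phi$ *valid* if $\mathbb P(\phi\le\alpha)\le\alpha$ under $H_0$ for all $\alpha\in(0,1)$. This must hold for every fixed design, every $f\in\mathcal F$ and every noise satisfying Assumption 1.

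For $\mathcal F=\mathrm{span}(X)$, Wen, Wang and Wang (2025) constructed a valid residual permutation test (RPT) when $p<n/2$. They showed that it detects coefficients of order $n^{-t/(1+t)}$ when the noise has $1+t$ moments and $p/n$ is bounded below $1/3$. RPT and its successors remove the nuisance by projection, so they give no information once the columns of $X$ span $\mathbb R^n$. In that regime, practice relies on asymptotic methods such as the debiased Lasso. In the simulations of Wen, Wang and Wang, that method rejected a true null at the 5% level more than half the time under heavy-tailed designs.

Those authors also place their work within a broader question. Conditional independence cannot be tested without restricting the null (Shah and Peters, 2020), and RPT shows that a low-dimensional linear model is enough of a restriction. We would like to know which other restrictions suffice, and how much power finite-sample validity costs under them.

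Our contributions are the following.

- We give a valid test for every class $\mathcal F$ (Theorem 1). It detects coefficients of order $n^{-1/2}+d/n$, where $d$ is an effective dimension of $\mathcal F$, and it has oracle power when $d=o(\sqrt n)$ (Theorem 2). The noise needs no moments. For $\mathcal F_s$, the matrix $X$ needs no eigenvalue or incoherence condition.
- For $\mathcal F_s$ we give a second valid test that runs in polynomial time, with an explicit power bound (Theorems 3 and 4).
- We prove that the rate $n^{-1/2}+d/n$ and the threshold $d=o(\sqrt n)$ are optimal for sparse regression (Theorem 5). When $\log s=o(\log p)$, we find the exact limiting power of the best valid test and show that the polynomial-time test attains it (Theorem 6).

Section 2 reviews related work. Sections 3 and 4 treat the size and power of the general test. Section 5 presents the polynomial-time test, Section 6 studies optimality, and Section 7 discusses limitations. All proofs are in the Supplement at the end.

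### Notation

We write $\|\cdot\|$ for the Euclidean norm and $x^\circ=x-\bar x\mathbf 1$. A vector is *centred* if $x=x^\circ$. Scalar functions, including squares, act on vectors coordinatewise. We write $w_\pi$ for a uniformly random rearrangement of $w$. Further, $\bar\Phi$ is the standard normal tail function, $\bar\Phi(z_\alpha)=\alpha$, and $L=\log p$. Where a supremum might fail to be measurable, probability bounds refer to outer probability.

## 2. Literature review

### 2.1. Permutation tests for regression coefficients

Lei and Bickel (2021) gave an exact test under Assumption 1 when $n/p\ge1/\alpha-1$. After RPT, Guan (2024) introduced permutation-augmented regressions, which have size at most $2\alpha$ and need $n>2p$ for generic designs. Li, Zhou and Zhang (2026) extended these to general permutation groups and showed that the factor 2 is sharp. Hilbert, MacEachern and Zhang (2025) gave versions for heavy-tailed noise. In all of these tests the nuisance is a linear subspace. The conditional randomization test of Candès et al. (2018) allows any nuisance, but it requires the conditional law of $Z$ and does not condition on $Z$.

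### 2.2. Inference with high-dimensional nuisance

The debiased Lasso (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014) and double selection (Belloni, Chernozhukov and Hansen, 2014) are valid asymptotically, under conditions on the design and the noise. The same is true of residual randomization (Wang et al., 2021) and of the test of Lim et al. (2026).

Finite-sample results for $p>n$ assume more than exchangeability. Meinshausen (2015) uses rotationally invariant noise. Wang, Xie and Zhang (2022) and Armstrong, Kolesár and Kwon (2020) obtain their exact results under Gaussian noise. Gautier and Tsybakov (2011) obtain computable confidence sets from a sparsity bound under conditions such as symmetry, with widths of order at least $\sqrt{L/n}$. We know of no earlier test that is valid under Assumption 1 and attains the rate $n^{-1/2}$ when $p>n$.

The order $n^{-1/2}+sL/n$ is known to be optimal for confidence intervals under random Gaussian designs (Ren et al., 2015; Cai and Guo, 2017). To our knowledge, the exact constant in Theorem 6 is new even for Gaussian noise.

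### 2.3. Ideas that we borrow

Maximizing a p-value over a confidence set for the nuisance is due to Berger and Boos (1994); see also Dufour (2006) and Chernozhukov, Hansen and Jansson (2009). Cancelling first-order nuisance errors by residualizing both variables is the principle behind Chernozhukov et al. (2018) and Shah and Peters (2020).

Certifying the error of a sparse estimate from the design goes back to Juditsky and Nemirovski (2011) and Gautier and Tsybakov (2011), whose estimator we use as a pilot. Our lower bound combines a Gaussian construction of the kind used by Ren et al. and by Cai and Guo with the sparse detection boundary of Ingster (1997) and Donoho and Jin (2004).

## 3. Profiled residual permutation test: methodology and size validity

Adding a constant to the noise preserves exchangeability, so we assume that $\mathcal F$ is closed under adding constants. Fix a twice continuously differentiable score $\psi:\mathbb R\to[-1,1]$ with

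$$\psi(0)=0,\qquad 0<\psi'\le1,\qquad |\psi''|\le1 .$$

For example, $\psi=\tanh$ is allowed. Let $\chi(x)=\max\{-1,\min(1,x)\}$, and define

$$\mathcal U=\{\chi(f-f'+tf''):\ f,f',f''\in\mathcal F,\ t\in[0,1]\}.$$

Given $d\ge1$, define the seminorm

$$\|w\|_{\mathcal F}=\sup_{u\in\mathcal U}\frac{\max\{|\langle u,w\rangle|,\ |\langle u^2,w\rangle|\}}{\max\{\|u\|,\sqrt d\}} .$$

It measures how strongly $w$ correlates with differences of nuisance functions.

**Assumption 2** (Effective dimension). The number $d$ satisfies $d\ge\log n$ and $\mathbb E\|\xi\|_{\mathcal F}\le\sqrt d$ for $\xi\sim\mathcal N(0,I_n)$.

This is a rule for choosing $d$, and $d=n$ always satisfies it. Section 4.1 gives much smaller values.

Define the set of plausible nuisance functions by

$$\mathcal C(Y)=\big\{f'\in\mathcal F:\ \mathbf 1^\top\psi(Y-f')=0,\ \ \|\psi(Y-f')\|_{\mathcal F}\le7\sqrt d\big\}.$$

Choose $\hat g\in\mathcal C(Z)$ without looking at $Y$, and put $a=\psi(Z-\hat g)$. If $\mathcal C(Z)$ is empty, put $a=0$. Let

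$$\mathrm{pv}(w)=\mathbb P_\pi(a^\top w_\pi\ge a^\top w)$$

be the ordinary permutation p-value. The *profiled residual permutation test* has p-value

$$\phi=e^{-d}+\sup_{f'\in\mathcal C(Y)}\mathrm{pv}\big(\psi(Y-f')\big), \tag{2}$$

where the supremum of the empty set is zero.

**Theorem 1.** *For every class $\mathcal F$ and every $d$ satisfying Assumption 2, the p-value (2) is valid.*

### 3.1. Some intuition

At the true nuisance, the scores $\psi(Y-f)$ are exchangeable and bounded. Boundedness lets us compare them with a Gaussian vector, whatever the law of $\varepsilon$. Hence $\mathcal C(Y)$ contains the truth with high probability, and validity follows.

Power is less obvious. A member of $\mathcal C(Y)$ can lie at distance $\sqrt d$ from the truth. For arbitrary weights, this could move $a^\top\psi(Y-f')$ by $\sqrt{nd}$, which is $\sqrt d$ standard errors. Our weights, however, pass the same check as the scores: $\|a\|_{\mathcal F}\le7\sqrt d$. They are therefore nearly orthogonal to every difference of nuisance functions, and the statistic moves by only $O(d)$.

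## 4. Analysis of statistical power

**Assumption 3.** We have $Z=g+e$ with $g\in\mathcal F$. The vectors $e$ and $\varepsilon$ are independent, and each has i.i.d. coordinates from a fixed non-degenerate law. Moreover, $\mathbb E|e_1|<\infty$.

By moving constants into $f$ and $g$, we may suppose that $\mathbb E\psi(\varepsilon_1)=\mathbb E\psi(e_1)=0$. Define the efficacy

$$\mathcal E=\frac{\mathbb E\psi'(\varepsilon_1)}{\{\mathbb E\psi^2(\varepsilon_1)\}^{1/2}}\cdot\frac{\mathbb E[e_1\psi(e_1)]}{\{\mathbb E\psi^2(e_1)\}^{1/2}}>0 .$$

**Theorem 2.** *Let Assumptions 2 and 3 hold, with $\mathcal F$, $f$, $g$, $d$ and $b$ allowed to vary with $n$. There are constants $c,C>0$, depending only on $\psi$ and the two laws, with the following properties.*

*(a) If $\sqrt n\,b\to\infty$ and $Cd/n\le b\le c$, then $\phi\to0$ in probability.*

*(b) If $d=o(\sqrt n)$ and $\sqrt n\,b\to h\in[0,\infty)$, with $b\ge0$, then for every $\alpha\in(0,1)$,*

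$$\liminf_{n\to\infty}\mathbb P(\phi\le\alpha)\ge\bar\Phi(z_\alpha-\mathcal Eh).$$

The bound in (b) is the Pitman limit of the permutation test with the same scores when $f$ and $g$ are known. If both variances are finite and $\psi(x)=\tanh(x/R)$, then $\mathcal E$ tends to $\mathrm{sd}(e_1)/\mathrm{sd}(\varepsilon_1)$ as $R\to\infty$. This is the efficacy of the oracle t-test. The upper limit $c$ in (a) arises because $\psi$ has a fixed scale.

Theorem 2 gives the rate $n^{-1/2}$ even for Cauchy noise. This does not contradict the lower bound $n^{-t/(1+t)}$ of Wen, Wang and Wang, whose construction lets the laws of $e$ and $\varepsilon$ change with $n$.

The main step is a nonasymptotic expansion that needs no model for $Z$.

**Proposition 1.** *Let Assumption 2 hold, and let the $\varepsilon_i$ be i.i.d. with $\mathbb E\psi(\varepsilon_1)=0$. Let $Z=g+e$ be deterministic with $g\in\mathcal F$, and let $0\le b\le1$. Put $v=\chi(be)$ and $\mu=\mathbb E\psi'(\varepsilon_1)$. Let $a\in[-1,1]^n$ be deterministic with $\|a\|_{\mathcal F}\le7\sqrt d$.*

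*With probability at least $1-5e^{-d}$, every $w=\psi(Y-f')$ with $f'\in\mathcal C(Y)$ satisfies*

$$\|w-\psi(\varepsilon)\|^2+\big|a^\top w-a^\top\psi(\varepsilon)-\mu\,a^\top v\big|\le C\,(d+\|v\|^2).$$

*Here $C$ depends only on $\psi$ and the law of $\varepsilon_1$.*

### 4.1. Effective dimension of some classes

**Proposition 2.** *Assumption 2 holds with the following choices, where each class is enlarged by the constants.*

*(a) For $\mathcal F_s$ with $s\ge1$ and any matrix $X$: $d=Cs\log\max(p,n)$.*

*(b) For $N\times T$ matrices of rank at most $r$, with $n=NT$ and $r\ge1$: $d=Cr(N+T)\log n$.*

*(c) If $\{f-f'+tf'':f,f',f''\in\mathcal F,\ t\in[0,1]\}$ has pseudo-dimension $V\ge1$: $d=CV\log n$.*

*(d) For a Hölder ball of smoothness $\varsigma>q/2$ on $[0,1]^q$, evaluated at any $n$ points: $d=Cn^{q/(2\varsigma+q)}$.*

*The constant $C$ is absolute, except in (d), where it depends on the ball.*

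Thus oracle power holds in sparse regression with $p\ge n$ when $s=o(\sqrt n/L)$, and in partially linear models when $\varsigma>q/2$. Part (b) covers panels with interactive fixed effects, where it gives, up to a logarithm, the rate of Armstrong, Weidner and Zeleneev (2022). Part (c) covers nonlinear parametric families such as neural networks.

## 5. A polynomial-time test for sparse regression

Computing (2) requires a search over $\mathcal F$. For $\mathcal F_s$, we replace the search by an explicit bound on the bias of a sparse estimate.

Rescale the columns $x_j$ of $X$ so that they are centred and have unit norm; constant columns are dropped. This leaves $\mathcal F_s$ unchanged. Below, $c_1$ and $c_2$ are the absolute constants of Lemma A2.

**Algorithm 1.** The inputs are:

- an integer $s\ge1$ and a number $\delta\in(0,1/2)$;
- a centred unit vector $a$, and a matrix $M=(m_1,\dots,m_p)$ with centred columns and $m_j^\top x_j=1$, both chosen from the design alone;
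- any pilot estimate $\hat\beta$ with at most $2s$ nonzero entries.

*Step 1: design constants.* Put $\rho_j=\sqrt n\,|x_j^\top a|$. Let $\tau$ be the smallest number with

$$\tau\ge\max_j\rho_j\qquad\text{and}\qquad 2\sum_{j=1}^pe^{-(\tau-\rho_j)^2/2}\le\delta .$$

Let $K=\max_j\|m_j\|$, so that $K\ge1$. Let $B$ be the largest of $\tau/\sqrt n$, $\max_{j\ne k}|m_j^\top x_k|$, and the absolute entries of $a$, $X$ and $M$. Put

$$\nu=B+K\tau/\sqrt{n-1}+c_1\tau^2B^2 .$$

If $8s\nu>1$, return $\phi_{\rm sp}=1$.

*Step 2: error bounds for the pilot.* Put $r=Y^\circ-X\hat\beta$ and $\hat\sigma=\|r\|/\sqrt{n-1}$. Define

$$\eta_0=c_1\tau^2B\|r\|_\infty,\qquad \hat D=10s\big(\|M^\top r\|_\infty+K\hat\sigma\tau+\eta_0\big),$$

$$\eta=\eta_0+\nu\hat D,\qquad \sigma_\pm=\hat\sigma\pm\hat D/\sqrt{n-1}.$$

*Step 3: selection.* Put $y=\hat\beta+M^\top r$ and

$$\tilde\beta_j=y_j\,\mathbb 1\{|y_j|>K\hat\sigma(\tau-\rho_j)+\eta\}.$$

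If $\|\tilde\beta\|_0>s$, return $\phi_{\rm sp}=2\delta$.

*Step 4: p-value.* Put

$$A=\frac s{\sqrt n}\Big(\frac{K\hat\sigma\tau^2}4+2\tau\eta+\frac{K\tau\sigma_+}{\sqrt\delta}\Big),\qquad T=a^\top(Y-X\tilde\beta)-A .$$

If $T\le0$ or $\sigma_-\le0$, return $\phi_{\rm sp}=1$. Otherwise return

$$\phi_{\rm sp}=2\delta+\bar\Phi(T/\sigma_+)+c_2B(\|r\|_\infty+B\hat D)/\sigma_- .$$

**Theorem 3.** *For $\mathcal F=\mathcal F_s$ and any choice of the inputs, $\phi_{\rm sp}$ is valid.*

Step 3 produces the sharp constant. Suppose that $K=\hat\sigma=1$. Covariate $j$ is kept roughly when its association $|y_j|$ with $Y$ and its association $\rho_j$ with $Z$ add up to more than $\tau$. An omitted covariate then biases the statistic by about $\rho_j(\tau-\rho_j)/\sqrt n$, which is at most $\tau^2/(4\sqrt n)$. For Gaussian designs $\tau\le(2+o(1))\sqrt L$, so each omitted covariate costs at most about $L/\sqrt n$.

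For the power analysis, take $\delta=L^{-1/2}$ and $\lambda=C_0\sqrt{L/n}$. Solve the convex program

$$\min_{\beta',\,t}\ \|\beta'\|_1+\frac t2\quad\text{subject to}\quad\|Y^\circ-X\beta'\|\le t,\quad\|M^\top(Y^\circ-X\beta')\|_\infty\le\lambda t . \tag{3}$$

Let $\hat\beta$ keep the $2s$ entries of the solution that are largest in magnitude.

**Assumption 4.**

- The dimensions satisfy $p\ge n$, $L=O(n^{1/4})$ and $s^2L=o(n)$.
- The design is deterministic, with $K=O(1)$ and $B=O(\sqrt{L/n})$.
- We have $Z^\circ=X\beta^Z+e$, where $\|\beta^Z\|_0\le s$, $\|e\|=O(\sqrt n)$, $\|e\|_\infty+\|M^\top e\|_\infty=O(\sqrt L)$ and $\liminf a^\top e/\sqrt n>0$.
- The $\varepsilon_i$ are i.i.d. from a fixed law with variance one and finite fourth moment.

These design conditions are of the kind used for the debiased Lasso. For correlated covariates, the $m_j$ can be chosen by the convex program of Javanmard and Montanari (2014), and $a$ as a normalized Lasso residual of $Z$ on $X$.

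**Theorem 4.** *Let Assumption 4 hold, and let $C_0$ be a sufficiently large constant. Let $Y=X\beta+bZ+\varepsilon$ with $\|\beta\|_0\le s$ and $b\ge0$. Put $h=b\,a^\top e$ and $s^*=\|\beta+b\beta^Z\|_0$. For every $\alpha\in(0,1/2)$,*

$$\mathbb P(\phi_{\rm sp}\le\alpha)\ge\bar\Phi\Big(z_\alpha-h+(1+o(1))\frac{K(s+s^*)\tau^2}{4\sqrt n}\Big)-o(1).$$

If $sL=o(\sqrt n)$, the last term inside $\bar\Phi$ vanishes. The finite-sample guarantee then costs no asymptotic power, throughout the usual sparsity range of the debiased Lasso.

## 6. Minimax optimality of coefficient tests

In this section, $(X,Z)$ has i.i.d. $\mathcal N(0,1)$ entries before rescaling. For a test $\varphi$ and $0\le s^*\le s$, define

$$\Pi(\varphi)=\mathbb E\Big[\inf_{\|\beta\|_0\le s^*}\mathbb E\big\{\varphi(X,Z,X\beta+bZ+\varepsilon)\mid X,Z\big\}\Big],\qquad\varepsilon\sim\mathcal N(0,I_n).$$

Let $\mathcal T_\alpha$ be the set of possibly randomized tests that have level $\alpha$ for every fixed design, every $s$-sparse $\beta$ and every noise law $\mathcal N(0,\sigma^2I_n)$. It contains every level-$\alpha$ test based on a valid p-value.

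**Theorem 5.** *Let $p\to\infty$, $s\ge1$, $sL=o(n)$ and $0\le b\to0$. Let $\gamma>0$ be a constant such that one of the following holds:*

*(i) $\log s=o(L)$ and $\gamma<1$;*

*(ii) $s\le p^\theta$ for a constant $\theta$, and $\gamma<1/2-\theta$.*

*Then*

$$\sup_{\varphi\in\mathcal T_\alpha}\Pi(\varphi)\le\bar\Phi\Big(z_\alpha-\Big(\sqrt n\,b-\frac{\gamma(s+s^*)L}{\sqrt n}\Big)_+\Big)+o(1).$$

Take $p\ge n$ and $s\le p^\theta$ with $\theta<1/2$. By Theorem 5, no valid test improves on the rate $n^{-1/2}+sL/n$, and oracle power requires $sL=o(\sqrt n)$. In view of Proposition 2(a), both parts of Theorem 2 are therefore sharp for this class. The bound applies even when $\beta=0$, so the cost of guarding against $s$ confounders cannot be avoided by adapting to the data.

Under (i), the upper and lower bounds agree exactly.

**Theorem 6.** *Let $\alpha\in(0,1/2)$, $b\ge0$, $p\ge n$, $L=O(n^{1/4})$ and $\log s=o(L)$. Let $\varphi_{\rm sp}=\mathbb 1\{\phi_{\rm sp}\le\alpha\}$, computed with $M=X$, $a=Z^\circ/\|Z^\circ\|$ and the pilot (3) as in Theorem 4.*

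*(a) If $\sqrt n\,b\to h<\infty$ and $(s+s^*)L/\sqrt n\to\kappa<\infty$, then*

$$\sup_{\varphi\in\mathcal T_\alpha}\Pi(\varphi)\longrightarrow\bar\Phi\big(z_\alpha-(h-\kappa)_+\big).$$

*Whenever $h\ge\kappa$, the power $\Pi(\varphi_{\rm sp})$ converges to the same limit.*

*(b) Suppose that $sL/\sqrt n\to\infty$ and $s^2L=o(n)$, and fix $\epsilon\in(0,1)$. If $b\ge(1+\epsilon)(s+s^*)L/n$, then $\Pi(\varphi_{\rm sp})\to1$. If $b\le(1-\epsilon)(s+s^*)L/n$, then $\sup_{\mathcal T_\alpha}\Pi\to\alpha$.*

The test $\varphi_{\rm sp}$ does not use $s^*$. It is valid under all exchangeable noise, while its competitors in $\mathcal T_\alpha$ need only be valid under Gaussian noise. Dropping Gaussianity therefore costs nothing asymptotically, even to the exact constant.

## 7. Discussion

Finite-sample valid coefficient testing with nontrivial power needs neither $p<n$ nor a linear nuisance. It suffices that the nuisance class have small effective dimension. For sparse regression, the resulting loss of power is now known exactly in the regime of Theorem 6.

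Several limitations remain.

- The constants in both tests are not optimized and are conservative at moderate $n$. We report no simulations.
- The term $d/n$ is not necessary for every class. For a linear subspace of dimension proportional to $n$, projection methods such as RPT do better than (2).
- When $s=p^\theta$ with fixed $\theta\in(0,1/2)$, our bounds match only up to a constant factor.
- The general test (2) is not computationally efficient, and Theorem 4 stops at $s^2L=o(n)$.

The last restriction may be intrinsic. If $Z\in\mathcal F_s$, then $Y=bZ+\varepsilon$ satisfies the null. Any valid test with power on Gaussian designs must therefore distinguish them from designs in which $Z$ is a sparse combination of the columns of $X$. For $s\gg\sqrt n$, closely related problems are believed to be computationally hard (Buhai, Ding and Tiegel, 2024; Kelner et al., 2024). We do not prove a computational lower bound.

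---

# Supplement

## A1. Preliminary lemmas

**Lemma A1.** *Let Assumption 2 hold, and let $W$ be a random vector in $[-1,1]^n$. Suppose that either (a) its coordinates are independent with mean zero, or (b) it is exchangeable and $\mathbf 1^\top W=0$. Then*

$$\mathbb P(\|W\|_{\mathcal F}>7\sqrt d)\le e^{-d}.$$

*Proof.* Fix $t>0$ and consider the convex function $F(w)=\exp(t\|w\|_{\mathcal F})$.

In case (a), $W$ is the conditional expectation of a vector of independent uniform signs. Such a sign vector is in turn distributed as $\mathbb E[\sqrt{\pi/2}\,\xi\mid\operatorname{sign}\xi]$. Jensen's inequality gives $\mathbb EG(W)\le\mathbb EG(\sqrt{\pi/2}\,\xi)$ for every convex $G$.

In case (b), consider the polytope $\{w\in[-1,1]^n:\mathbf 1^\top w=0\}$. Its vertices are the rearrangements of $w^*=(1,-1,\dots,1,-1)$, with a zero appended if $n$ is odd. By convexity and exchangeability, $\mathbb EF(W)\le\mathbb EF(w^*_\pi)$.

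We can generate $w_\pi^*$ by pairing the indices at random and giving each pair the values $(1,-1)$ or $(-1,1)$ independently. Given the pairing, $w^*_\pi=W'+W''$, where $W'$ holds the first entry of each pair and $W''$ the second. Both vectors satisfy (a), and $F(W'+W'')\le\frac12F(2W')+\frac12F(2W'')$.

So in both cases $\mathbb EF(W)\le\mathbb EF(\sqrt{2\pi}\,\xi)$. The seminorm is 1-Lipschitz because $\|u^2\|\le\|u\|$. By Gaussian concentration and Assumption 2,

$$\mathbb EF(W)\le\exp(t\sqrt{2\pi d}+\pi t^2).$$

Chernoff's bound gives $\mathbb P(\|W\|_{\mathcal F}>\sqrt{2\pi d}+\sqrt{4\pi d})\le e^{-d}$, and $\sqrt{2\pi}+\sqrt{4\pi}<7$. ∎

The next lemma restates the inequality of Goldstein and Işlak (2014) and the theorem of Bolthausen (1984) for arrays of the form $x_iw_j$.

**Lemma A2.** *There are absolute constants $c_1,c_2$ with the following property. Let $x,w\in\mathbb R^n$ be centred. Put $\omega^2=\operatorname{Var}(x^\top w_\pi)=\|x\|^2\|w\|^2/(n-1)$ and $R=\|x\|_\infty\|w\|_\infty$. Then, for all $t\ge0$,*

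$$\mathbb P(|x^\top w_\pi|>\omega t+c_1Rt^2)\le2e^{-t^2/2}.$$

*If $\omega>0$, then also*

$$\sup_{t\in\mathbb R}\big|\mathbb P(x^\top w_\pi\ge\omega t)-\bar\Phi(t)\big|\le c_2R/\omega .$$

The last lemma concerns Algorithm 1. It is used under both the null and the alternative.

**Lemma A3.** *Suppose that $8s\nu\le1$ and $Y^\circ=X\beta^*+\zeta+\varepsilon^\circ$. Here $\varepsilon$ is exchangeable, $\zeta$ is a fixed centred vector, and $\beta^*$ is fixed with support $S$ of size at most $2s$. Put*

$$\sigma=\|\varepsilon^\circ\|/\sqrt{n-1},\qquad H=\max\{\|\zeta\|,\ \|\zeta\|_\infty/B,\ \|M^\top\zeta\|_\infty/B\}.$$

*With probability at least $1-2\delta$,*

$$|m_j^\top\varepsilon|\le K\sigma(\tau-\rho_j)+c_1\tau^2B\|\varepsilon^\circ\|_\infty\ \text{ for all }j,\qquad\sum_{j\in S}|m_j^\top\varepsilon|\le\frac{|S|K\sigma}{\sqrt\delta}. \tag{A1}$$

*If (A1) holds and $H\le s\hat\sigma\tau$, then:*

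*(i) $\sigma_-\le\sigma\le\sigma_+$ and $\|\varepsilon^\circ\|_\infty\le\|r\|_\infty+B\hat D$;*

*(ii) $\tilde\beta$ is supported in $S$;*

*(iii) $|a^\top(Y-X\tilde\beta)-a^\top\zeta-a^\top\varepsilon|\le|S|A/s$.*

*Proof.* Condition on the unordered values of $\varepsilon$, so that $\varepsilon$ is a uniform rearrangement of a fixed vector. The first part of (A1) fails with probability at most $\delta$, by Lemma A2, a union bound and the definition of $\tau$. The second part fails with probability at most $\delta$ by Markov's inequality, since

$$\mathbb E\Big(\sum_{j\in S}|m_j^\top\varepsilon|\Big)^2\le|S|^2K^2\sigma^2 .$$

The rest of the proof is deterministic. Let $D=\|\hat\beta-\beta^*\|_1+H$. We have $\varepsilon^\circ=r+X(\hat\beta-\beta^*)-\zeta$ and $m_j^\top x_j=1$. Hence

$$|\sigma-\hat\sigma|\le\frac D{\sqrt{n-1}},\qquad\|\varepsilon^\circ\|_\infty\le\|r\|_\infty+BD,\qquad|y_j-\beta_j^*-m_j^\top\varepsilon|\le BD. \tag{A2}$$

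Substituting these bounds into (A1) gives

$$|y_j-\beta^*_j|\le K\hat\sigma(\tau-\rho_j)+\eta_0+\nu D\quad\text{for all }j. \tag{A3}$$

Now $\hat\beta-\beta^*=(y-\beta^*)-M^\top r$, and this vector has at most $4s$ nonzero entries. Summing (A3) over them,

$$D\le H+4s\big(\|M^\top r\|_\infty+K\hat\sigma\tau+\eta_0\big)+4s\nu D .$$

Since $4s\nu\le1/2$ and $H\le sK\hat\sigma\tau$, we obtain $D\le\hat D$. Then (i) follows from (A2), and (ii) follows from (A3).

For $j\in S$, the definition of $\tilde\beta$ and (A2) give

$$|\tilde\beta_j-\beta_j^*|\le|\tilde\beta_j-y_j|+|y_j-\beta_j^*|\le K\hat\sigma(\tau-\rho_j)+2\eta+|m_j^\top\varepsilon| .$$

The left side of (iii) equals $|a^\top X(\tilde\beta-\beta^*)|$, which is at most $n^{-1/2}\sum_{j\in S}\rho_j|\tilde\beta_j-\beta_j^*|$. Now apply $\rho_j(\tau-\rho_j)\le\tau^2/4$, $\rho_j\le\tau$ and the second part of (A1). This gives (iii). ∎

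## A2. Proof of finite-sample size validity statements

### A2.1. Proof of Theorem 1

Let $\hat c$ be the unique root of $\sum_i\psi(\varepsilon_i-\hat c)=0$. It is a symmetric function of $\varepsilon$, so $W=\psi(\varepsilon-\hat c\mathbf 1)$ is exchangeable and centred.

Under $H_0$, we have $W=\psi(Y-f')$ with $f'=f+\hat c\mathbf 1\in\mathcal F$. By Lemma A1(b), $f'\in\mathcal C(Y)$ with probability at least $1-e^{-d}$. On that event, $\phi\ge e^{-d}+\mathrm{pv}(W)$.

Since $a$ is fixed, $\mathrm{pv}(W)$ is a valid permutation p-value. For $\alpha\ge e^{-d}$, this gives

$$\mathbb P(\phi\le\alpha)\le e^{-d}+(\alpha-e^{-d})=\alpha .$$

For smaller $\alpha$, the probability is zero. ∎

### A2.2. Proof of Theorem 3

We may assume that $8s\nu\le1$ and $\alpha\ge2\delta$. Apply Lemma A3 with $\beta^*=\beta$ and $\zeta=0$. On the event (A1), we have $\|\tilde\beta\|_0\le s$ and $a^\top\varepsilon\ge T$.

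Suppose also that $\phi_{\rm sp}<1$. Then $T>0$ and $0<\sigma_-\le\sigma\le\sigma_+$. By Lemma A2,

$$\mathbb P_\pi(a^\top\varepsilon_\pi\ge a^\top\varepsilon)\le\bar\Phi(a^\top\varepsilon/\sigma)+c_2B\|\varepsilon^\circ\|_\infty/\sigma\le\phi_{\rm sp}-2\delta .$$

The left side is a valid permutation p-value. Hence $\mathbb P(\phi_{\rm sp}\le\alpha)\le2\delta+(\alpha-2\delta)$. ∎

## A3. Proof of power results

### A3.1. Proof of Proposition 1

Let $k(x)=\min_{|t|\le1}\psi'(x+t)$ and $\mu_0=\mathbb Ek(\varepsilon_1)\in(0,1]$. Let $W$ have coordinates $a_i(\psi'(\varepsilon_i)-\mu)$. We work on the event

$$\max\big\{\|\psi(\varepsilon)\|_{\mathcal F},\ \|k(\varepsilon)-\mu_0\mathbf 1\|_{\mathcal F},\ \|W\|_{\mathcal F}\big\}\le7\sqrt d,\qquad|W^\top v|\le\sqrt{2d}\,\|v\| .$$

By Lemma A1(a) and Hoeffding's inequality, this event has probability at least $1-5e^{-d}$.

Fix $f'\in\mathcal C(Y)$. Put $\Delta=f+bg-f'$, $u=\chi(\Delta)\in\mathcal U$ and $R=\max\{\|u\|,\sqrt d\}$. Then $w=\psi(\varepsilon+\Delta+be)$.

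*Localization.* Since $\psi$ is increasing,

$$u_i\{\psi(\varepsilon_i+\Delta_i)-\psi(\varepsilon_i)\}\ge u_i\{\psi(\varepsilon_i+u_i)-\psi(\varepsilon_i)\}\ge k(\varepsilon_i)u_i^2 .$$

Also, $|w_i-\psi(\varepsilon_i+\Delta_i)|\le\min(2,|be_i|)\le2|v_i|$. Summing over $i$ gives

$$\mu_0\|u\|^2\le|\langle u^2,k(\varepsilon)-\mu_0\mathbf 1\rangle|+|\langle u,w\rangle|+|\langle u,\psi(\varepsilon)\rangle|+2\|u\|\|v\|\le(21\sqrt d+2\|v\|)R .$$

Here we used $\|w\|_{\mathcal F}\le7\sqrt d$, which holds because $f'\in\mathcal C(Y)$. It follows that

$$R\le(21\sqrt d+2\|v\|)/\mu_0 . \tag{A4}$$

As $|w_i-\psi(\varepsilon_i)|\le2|u_i|+2|v_i|$, this bounds $\|w-\psi(\varepsilon)\|^2$ as claimed.

*Expansion.* For every $i$,

$$|w_i-\psi(\varepsilon_i)-\psi'(\varepsilon_i)(u_i+v_i)|\le4(u_i^2+v_i^2).$$

If $|\Delta_i|\le1$ and $|be_i|\le1$, this is Taylor's theorem. Otherwise the left side is at most 4, while $u_i^2+v_i^2\ge1$. Multiplying by $a_i$ and summing,

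$$|a^\top w-a^\top\psi(\varepsilon)-\mu a^\top v|\le\mu|a^\top u|+|W^\top u|+|W^\top v|+4\|u\|^2+4\|v\|^2 .$$

The first two terms are each at most $7\sqrt d\,R$, and the third is at most $d+\|v\|^2$. Now apply (A4). ∎

### A3.2. Proof of Theorem 2

All statements below hold with probability tending to one; note that $e^{-d}\le1/n$.

As in the proof of Theorem 1, $\mathcal C(Z)$ is nonempty. Apply Proposition 1 to $Z=g+e$, with $e$ in the role of the noise and with coefficient zero. This gives $\|a-\psi(e)\|^2\le Cd$. By construction, $a$ is centred and $\|a\|_{\mathcal F}\le7\sqrt d$.

Now condition on $e$ and apply Proposition 1 to $Y$. Since $|(a-\psi(e))^\top v|\le Cd+\|v\|^2$, every $w=\psi(Y-f')$ with $f'\in\mathcal C(Y)$ satisfies

$$a^\top w\ge a^\top\psi(\varepsilon)+\mu\,\psi(e)^\top v-C_1(d+\|v\|^2).$$

Let $\mu_e=\mathbb E[e_1\psi(e_1)]>0$ and $\ell(t)=\mathbb E[|e_1|\min(1,t|e_1|)]$. By dominated convergence, $\ell(t)\to0$ as $t\to0$. For $b\le t\le1$, both $\|v\|^2$ and $|\psi(e)^\top(v-be)|$ are at most $b\sum_i|e_i|\min(1,t|e_i|)$. By the law of large numbers, for each fixed $t$ and uniformly in $w$,

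$$a^\top w\ge a^\top\psi(\varepsilon)+nb\{\mu\mu_e-C_2\ell(t)-o_P(1)\}-C_2d . \tag{A5}$$

*Part (a).* Choose $c\le1$ with $C_2\ell(c)\le\mu\mu_e/4$, and take $C=4C_2/(\mu\mu_e)$. Since $a^\top\psi(\varepsilon)=O_P(\sqrt n)$, inequality (A5) gives $a^\top w\ge nb\mu\mu_e/3$ uniformly in $w$.

The vectors $a$ and $w$ are centred and lie in $[-1,1]^n$, so $\operatorname{Var}(a^\top w_\pi)\le2n$. By Chebyshev's inequality,

$$\phi\le e^{-d}+\frac{18}{nb^2\mu^2\mu_e^2}\to0 .$$

*Part (b).* Here $d+\|v\|^2=o_P(\sqrt n)$. By Proposition 1, uniformly in $w$,

$$\frac{\operatorname{Var}(a^\top w_\pi)}n\to\omega_0^2:=\mathbb E\psi^2(e_1)\,\mathbb E\psi^2(\varepsilon_1)$$

in probability. Combine Lemma A2 with (A5), and let $t\to0$. We obtain

$$\phi\le\bar\Phi\Big(\frac{a^\top\psi(\varepsilon)}{\omega_0\sqrt n}+\mathcal Eh\Big)+o_P(1).$$

Conditionally on $e$, the ratio inside $\bar\Phi$ is asymptotically standard normal by Lindeberg's theorem. The claim follows. ∎

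### A3.3. Proof of Proposition 2

Suppose that $\mathcal U$ can be split into $e^D$ sets of $\ell_\infty$-diameter at most $1/n$, and pick a representative $u'$ from each. If $u$ lies in the same set as $u'$, then

$$\|u-u'\|\le n^{-1/2},\qquad\|u^2-u'^2\|\le2n^{-1/2},\qquad\|u'\|\le2\max\{\|u\|,\sqrt d\}.$$

The standard bound for the maximum of finitely many Gaussian variables gives

$$\mathbb E\|\xi\|_{\mathcal F}\le2\sqrt{2\log(4e^D)}+2 .$$

So $d=C(D+\log n)$ satisfies Assumption 2.

To obtain such a split, classify the vectors $\Delta=f-f'+tf''$ by the pattern $(\mathbb 1\{\Delta_i>k/n\})$, where $i\le n$ and $k$ ranges over the integers with $|k|\le n$. Vectors with the same pattern have clipped values within $1/n$ of each other.

- If the pseudo-dimension is $V$, Sauer's lemma bounds the number of patterns by $(3n^2)^V$. This proves (c).
- In (a), $\Delta$ lies in one of at most $(p+1)^{3s}$ subspaces, each of dimension at most $3s+1$. The pseudo-dimension of a subspace equals its dimension, so the previous bound applies to each of them.
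- In (b), the entries of $\Delta$ are quadratic polynomials in $k_0=(3r+1)(N+T)$ variables. Warren's (1968) theorem bounds the number of patterns by $(Cn^2)^{k_0}$.

In (d), both $\mathcal U$ and $\{u^2:u\in\mathcal U\}$ have $\ell_\infty$ metric entropy $O(\epsilon^{-q/\varsigma})$. By Dudley's bound, the expected supremum of $|\langle u,\xi\rangle|+|\langle u^2,\xi\rangle|$ over $\|u\|\le R$ is at most $CR(n/R^2)^{q/(4\varsigma)}$. Summing over the shells $R=2^j\sqrt d$ gives $\mathbb E\|\xi\|_{\mathcal F}\le C(n/d)^{q/(4\varsigma)}$. This is at most $\sqrt d$ for the stated $d$. ∎

### A3.4. Proof of Theorem 4

We use the notation of Lemma A3, with $\beta^*=\beta+b\beta^Z$ and $\zeta=be$. All bounds hold with probability tending to one, and $O(\cdot)$ hides deterministic constants.

The definition of $\tau$ forces $\tau\ge\sqrt{2L}$. Assumption 4 therefore gives

$$\tau\asymp\sqrt L,\qquad B\asymp\nu\asymp\sqrt{L/n},\qquad s\nu\to0,\qquad H\asymp h\asymp b\sqrt n .$$

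Moreover, (A1) holds, $\sigma\to1$ in probability, and $\|\varepsilon^\circ\|_\infty=o_P(n^{1/4})$.

Put $\varepsilon'=\varepsilon^\circ+\zeta$ and $\sigma'=\|\varepsilon'\|/\sqrt{n-1}$. Since $\zeta^\top\varepsilon=O_P(\|\zeta\|)$, we have $\sigma'\asymp1+b$. By (A1) and the bounds on $e$,

$$\|M^\top\varepsilon'\|_\infty=O(\tau\sigma'),\qquad\|\varepsilon'\|_\infty=\sigma'o_P(n^{1/4}).$$

*The pilot.* For large $C_0$, the pair $(\beta^*,\|\varepsilon'\|)$ is feasible in (3). Write the solution as $(\beta^*+\Delta,\check t)$. Optimality and the first constraint give

$$\|\Delta_{S^c}\|_1-\|\Delta_S\|_1\le\tfrac12(\|\varepsilon'\|-\check t)\le\tfrac12\|X\Delta\|\le\tfrac12\|\Delta\|_1 .$$

Hence $\|\Delta\|_1\le4\|\Delta_S\|_1\le8s\|\Delta\|_\infty$. Optimality also gives $\check t\le\|\varepsilon'\|+2\|\Delta\|_1$. By the second constraint,

$$\|\Delta\|_\infty\le\|M^\top X\Delta\|_\infty+B\|\Delta\|_1\le2\lambda\|\varepsilon'\|+8s(2\lambda+B)\|\Delta\|_\infty .$$

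Since $s(2\lambda+B)\to0$, we obtain $\|\Delta\|_\infty=O(\tau\sigma')$. Keeping the $2s$ largest entries changes each coordinate by at most $\|\Delta\|_\infty$. Therefore

$$\|\hat\beta-\beta^*\|_\infty=O(\tau\sigma'),\qquad\|\hat\beta-\beta^*\|_1=O(s\tau\sigma').$$

*The certificates.* We have $r=\varepsilon'-X(\hat\beta-\beta^*)$. Using $s\tau=o(\sqrt n)$ and $L=O(n^{1/4})$, we obtain in turn

$$\hat\sigma=\sigma'(1+o_P(1)),\qquad\|r\|_\infty=\sigma'o_P(n^{1/4}),\qquad\|M^\top r\|_\infty=O(\tau\sigma'),$$

$$\hat D=O(s\tau\sigma'),\qquad\eta=o_P(\tau\sigma'),\qquad\sigma_\pm=\sigma'(1+o_P(1)).$$

So the last term of $\phi_{\rm sp}$ in Step 4 is $o_P(1)$. Since $\delta^{-1/2}=o(\tau)$, we also have

$$A=\sigma'\kappa_0(1+o_P(1)),\qquad\text{where }\kappa_0=\frac{Ks\tau^2}{4\sqrt n}.$$

If Step 3 stops the algorithm, then $\phi_{\rm sp}=2\delta\to0$ and the test rejects. It remains to bound $T$ when $\|\tilde\beta\|_0\le s$. By passing to subsequences, it is enough to treat two cases.

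*Case 1: $H\le s\tau/2$.* Then $\sigma'\to1$ in probability, so $H\le s\hat\sigma\tau$. Lemma A3(iii) gives

$$T\ge a^\top\varepsilon+h-(1+s^*/s)A .$$

Since $\|a\|_\infty\to0$, the variable $a^\top\varepsilon$ is asymptotically standard normal. The claimed bound follows.

*Case 2: $H>s\tau/2$.* Both $\|y-\beta^*\|_\infty$ and the thresholds in Step 3 are $O(\tau\sigma')$. Hence $\|\tilde\beta-\beta^*\|_1=O(s\tau\sigma')$, and

$$T\ge h-O_P\big(\sigma'(1+\kappa_0)\big).$$

Now $h/\sigma'$ is at least of order $\min(h,\sqrt n)$, and so at least of order $s\tau$. On the other hand, $1+\kappa_0=o(s\tau)$. Therefore $T/\sigma_+\to\infty$ in probability, and the rejection probability tends to one. ∎

## A4. Proof of minimax optimality results

### A4.1. Proof of Theorem 5

Let $N=\lfloor p/s\rfloor$. For $k\le s$, take $k$ disjoint blocks of $N$ column indices. Form $S$ by drawing one index uniformly from each block.

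*Step 1: planted columns cannot be detected.* Fix $\gamma'>\gamma$ satisfying the same condition as $\gamma$. Let $m\in\mathbb R^n$ with $\|m\|^2\le2\gamma'L$. We claim that adding $m$ to the columns in $S$ changes the law of a standard Gaussian matrix by $o(1)$ in total variation, uniformly in $m$.

Within one block, the likelihood ratio $\bar\Lambda$ is the average of $N$ independent copies of $\Lambda=\exp(\|m\|\xi_1-\|m\|^2/2)$, where $\xi_1\sim\mathcal N(0,1)$.

Under (ii), the overall $\chi^2$-divergence is at most $(1+e^{\|m\|^2}/N)^s-1$. This tends to zero because $s^2p^{2\gamma'-1}\to0$.

Under (i), choose $t\in(0,1]$ with $(1+t)\gamma'<1$. The inequality of von Bahr and Esseen (1965) gives

$$\mathbb E|\bar\Lambda-1|^{1+t}\le2N^{-t}\big(\mathbb E\Lambda^{1+t}+1\big)\le4\big(p^{(1+t)\gamma'}/N\big)^t .$$

Since $N=p^{1-o(1)}$, each block contributes at most $p^{-c}$ to the total variation, for some $c>0$. There are $p^{o(1)}$ blocks, so the claim follows.

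*Step 2: two regression models.* Put

$$\vartheta^2=\min\Big\{\frac{\gamma L}n,\ \frac b{s+s^*}\Big\},\qquad V=\frac1{1-s^*\vartheta^2},$$

so that $V\to1$. Let $Q_c$ be the law under which $(X,Z)$ is standard Gaussian and $Y\mid X,Z\sim\mathcal N(cZ,VI_n)$.

For $\iota\in\{-1,1\}$, draw data from $Q_c$ and add $\vartheta(Y+\iota Z)$ to the columns of $X$ in $S$. Call the resulting law $P_{c,k,\iota}$. If $c\to0$, then

$$\|\vartheta(Y+\iota Z)\|^2=2n\vartheta^2(1+o_P(1)).$$

Applying Step 1 conditionally on $(Y,Z)$ gives $\mathrm{TV}(P_{c,k,\iota},Q_c)\to0$.

Under $P_{c,k,\iota}$, completing the square in each row shows that

$$Y\mid X,Z,S\ \sim\ \mathcal N\Big(\sigma_k^2\Big\{\vartheta\sum_{j\in S}x_j+\Big(\frac cV-\iota k\vartheta^2\Big)Z\Big\},\ \sigma_k^2I_n\Big),\qquad\sigma_k^{-2}=\frac1V+k\vartheta^2 .$$

Here $x_j$ denotes a column before rescaling. Fix $\varphi\in\mathcal T_\alpha$, and make two choices.

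- Take $k=s$, $\iota=1$ and $c=c_{\rm null}:=Vs\vartheta^2$. The coefficient of $Z$ vanishes, so given $(X,Z,S)$ this is a null model. Hence $\mathbb E_{Q_{c_{\rm null}}}\varphi\le\alpha+o(1)$.
- Take $k=s^*$, $\iota=-1$ and $c=c_{\rm alt}:=V(b-s^*\vartheta^2)$. The coefficient of $Z$ is $b$, the noise variance is one, and the nuisance is $s^*$-sparse. The marginal law of $(X,Z)$ is within $o(1)$ of the standard Gaussian law. Hence $\Pi(\varphi)\le\mathbb E_{Q_{c_{\rm alt}}}\varphi+o(1)$.

*Step 3: Neyman–Pearson.* The laws $Q_{c_{\rm null}}$ and $Q_{c_{\rm alt}}$ have the same marginal for $(X,Z)$. Given $(X,Z)$, they are Gaussian shifts of each other at standardized distance

$$\frac{(c_{\rm alt}-c_{\rm null})\|Z\|}{\sqrt V}=(1+o_P(1))h_n,\qquad h_n=\Big(\sqrt n\,b-\frac{\gamma(s+s^*)L}{\sqrt n}\Big)_+ .$$

Fix $\epsilon>0$. With probability tending to one, this distance is at most $(1+\epsilon)h_n$. On that event, a test with conditional size $\alpha'$ has conditional power at most $\bar\Phi(z_{\alpha'}-(1+\epsilon)h_n)$.

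This bound is increasing and concave in $\alpha'$. Jensen's inequality therefore gives

$$\Pi(\varphi)\le\bar\Phi\big(z_\alpha-(1+\epsilon)h_n\big)+o(1),$$

uniformly over $\varphi\in\mathcal T_\alpha$. Letting $\epsilon\to0$ completes the proof. ∎

### A4.2. Proof of Theorem 6

The upper bounds on power follow from Theorem 5(i), with $\gamma$ arbitrarily close to one. The constant test $\varphi\equiv\alpha$ shows that the supremum is at least $\alpha$. It remains to bound $\Pi(\varphi_{\rm sp})$ from below.

In both parts $s^2L=o(n)$; in (a) this follows from $sL=O(\sqrt n)$. After rescaling, the vectors $x_1,\dots,x_p,a$ are independent and uniform on the unit sphere of $\mathbf 1^\perp$. For any fixed unit vector $u$, we therefore have

$$\mathbb Ee^{t\sqrt n\,x_j^\top u}\le\exp\Big\{\frac{t^2n}{2(n-1)}\Big\},$$

and the same bound holds for $a$.

By union bounds, the following hold with probability tending to one. First, $\max_j\rho_j\le\sqrt{3L}$. Second, the entries of $X$ and $a$, and the inner products $x_j^\top x_k$ with $j\ne k$, are all $O(\sqrt{L/n})$.

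Next fix $\epsilon'>0$ and put $\tau_0=(2+\epsilon')\sqrt L$. The inequality $x^2/2\ge tx-t^2/2$, with $x=\tau_0-\rho_j$ and $t=\tau_0/2$, gives

$$\mathbb Ee^{-(\tau_0-\rho_j)^2/2}\le e^{-3\tau_0^2/8}\,\mathbb Ee^{\tau_0\rho_j/2}\le2e^{-(1-o(1))\tau_0^2/4}.$$

Summed over $j$, this is at most $p^{-c}$ for some $c>0$, which is $o(\delta)$. By Markov's inequality, $\tau\le\tau_0$ with probability tending to one.

So, with probability tending to one, the design satisfies Assumption 4 with fixed constants, $K=1$, $\beta^Z=0$ and $e=Z^\circ$. Moreover,

$$a^\top e=\sqrt n\,(1+o_P(1)),\qquad \tau^2/4\le(1+\epsilon'/2)^2L .$$

Theorem 4 holds along every sequence of such designs and of vectors $\beta$, and therefore holds uniformly over them. Letting $\epsilon'\to0$ slowly, we obtain

$$\Pi(\varphi_{\rm sp})\ge\bar\Phi\Big(z_\alpha-(1-o(1))\sqrt n\,b+(1+o(1))\frac{(s+s^*)L}{\sqrt n}\Big)-o(1).$$

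This proves the remaining claims in (a) and (b). ∎
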